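\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{construct}[thm]{Construction}

\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline}
\newcommand{\hgt}{\operatorname{ht}}


\begin{document}

\title[Homotopy Classification of Compact Lie Groups]{The Homotopy Classification of Compact Lie Groups is Wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57T20, 55P15, 55P60, 19L47}

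\keywords{compact Lie groups, homotopy type, wild classification problems, cancellation}

\begin{abstract}
We prove that the classification of compact connected Lie groups up to homotopy equivalence, or up to diffeomorphism, contains the classification of pairs of matrices up to simultaneous conjugation. So does the classification of the varieties underlying complex semisimple groups. The proof uses a $K$-theoretic invariant which shows that, away from the primes $2$ and $3$, the homotopy type of a compact semisimple Lie group determines its center. We also show that two such groups are homotopy equivalent after completion at every prime exactly when they become diffeomorphic after multiplication by the universal cover, and that this factor cannot always be cancelled.
\end{abstract}

\maketitle

\section{Introduction}

P. Baum and W. Browder \cite{B-B} showed that a compact simple Lie group is determined by its homotopy type, and H. Scheerer \cite{Sch} showed that the homotopy type of any compact connected Lie group determines its Lie algebra. It need not determine the group, since $SO(4)$ is diffeomorphic to $SO(3)\times SU(2)$. V. Popov \cite{Pop} constructed many more such coincidences. He asked whether one can classify the pairs of compact connected Lie groups which are homotopy equivalent, and likewise the pairs of reductive groups which are isomorphic as varieties.

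The principal result of this paper, proved below as Theorem \ref{thm:wild}, answers both questions negatively in the sense customary in representation theory: both problems are wild.

\vskip .1in

\begin{thm}
\label{thm:intro-wild}
Fix a prime $p$ and an integer $d>0$. To each pair $(A,B)$ of $d\times d$ matrices over $\bF_p$ one can attach a compact semisimple Lie group $G(A,B)$, whose universal cover and fundamental group depend only on $p$ and $d$, so that the following are equivalent.
\begin{enumerate}
\item $(A,B)$ and $(A',B')$ are simultaneously conjugate.
\item $G(A,B)$ and $G(A',B')$ are diffeomorphic.
\item Their complexifications are isomorphic as algebraic varieties.
\item $G(A,B)$ and $G(A',B')$ are homotopy equivalent.
\end{enumerate}
\end{thm}

\vskip .1in

A compact semisimple Lie group has the form $S/Z$, with $S$ simply connected and $Z$ a subgroup of the center $C(S)$. The homotopy groups determine $S$, by a theorem of S. Boekholt \cite{Boe}, and they determine $Z$ as an abstract group. What has to be detected is the position of $Z$ in $C(S)$. Theorem \ref{thm:center} does this for arbitrary $S$, and implies the following.

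\vskip .1in

\begin{thm}
\label{thm:intro-center}
Let $p\geq 5$. A homotopy equivalence $S/Z\to S/Z'$ induces an isomorphism between the $p$-primary parts of $Z$ and $Z'$ which extends to an automorphism of the abelian group $C(S)$. In particular, the centers of $S/Z$ and $S/Z'$ have isomorphic $p$-primary parts.
\end{thm}

This fails for $p=2$ (Example \ref{ex:two}). Theorem \ref{thm:intro-center} links the topology of Lie groups with G. Birkhoff's problem \cite{Bir} of classifying subgroups of finite abelian groups, whose wildness is known (see \cite{R-S}).

It is natural to ask whether the homotopy type can at least be determined one prime at a time. The next theorem, part of Theorem \ref{thm:stable}, identifies the equivalence relation which one obtains in this way.

\vskip .1in

\begin{thm}
\label{thm:intro-stable}
Let $G$ and $G'$ be compact semisimple Lie groups and let $S$ be the universal cover of $G$. The $p$-completions of $G$ and $G'$ are homotopy equivalent for every prime $p$ if and only if $G\times S$ and $G'\times S$ are diffeomorphic.
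\end{thm}

This relation is strictly weaker than homotopy equivalence, as we see by specializing Proposition \ref{prop:adams} and Theorem \ref{thm:cancel}.

\begin{cor}
\label{cor:intro-cancel}
For a prime $p\geq 5$, no two of the groups
$$G_a \ = \ (SU(p)\times SU(p^3))/\langle (e^{2\pi i a/p},\ e^{2\pi i/p^2})\rangle, \qquad 1\leq a\leq (p-1)/2,$$
are homotopy equivalent. Nevertheless, the spaces $BG_a$ are equivalent after completion at any prime, the manifolds $G_a\times SU(p)$ are diffeomorphic, and so are the Cartesian powers $G_a^{(p-1)/2}$.
\end{cor}

Thus for $p=5$ we obtain two Lie groups of different homotopy types with diffeomorphic squares. In the classical non-cancellation example of P. Hilton and J. Roitberg \cite{H-R}, the manifold compared with $Sp(2)$ is not a Lie group. Non-isomorphic Lie groups with equivalent $p$-completed classifying spaces appear in \cite[\S 11]{AGMV}; the point here is that their underlying spaces can differ.

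Our method is to study maps $f: S\to S'$ with $f(yg)=y'f(g)$ for given central elements $y$ and $y'$. We show that such a map forces congruences between the values of characters at $y$ and at $y'$. The valuations of these values detect how divisible $y$ is in $C(S)$, which leads to Theorems \ref{thm:intro-wild} and \ref{thm:intro-center}. Their leading terms are tied to the action of $f$ on integral cohomology. The Frobenius map of a simple factor, viewed as an unstable Adams operation, can multiply these leading terms by any unit mod $p$, whereas a homotopy equivalence must have determinant $\pm1$. This discrepancy gives Corollary \ref{cor:intro-cancel}.

In Section \ref{sec:maps} we construct the diffeomorphisms we need and prove Theorem \ref{thm:intro-stable}. The congruences are established in Section \ref{sec:K} and applied to centers in Section \ref{sec:center}. Section \ref{sec:cancel} treats cancellation, and Section \ref{sec:wild} contains the proof of Theorem \ref{thm:intro-wild}. We do not decide whether homotopy equivalent compact Lie groups are always diffeomorphic.

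All Lie groups of positive dimension are connected. We write $G=S/Z$ and $G'=S'/Z'$ for compact semisimple groups, with $S$ and $S'$ simply connected. For a prime $p$, the $p$-completion of a space $X$ is $X_p$, and the $p$-primary part of a finite abelian group $C$ is $C_{(p)}$. We identify $C(SU(n))$ with the group $\mu_n$ of $n$-th roots of unity. We let $v$ be the valuation on $\bQ(\mu_{p^\infty})$ with $v(p)=1$.

Several of our tools are due to others. The word maps of Proposition \ref{prop:word} are those used by Popov, and the proof of Theorem \ref{thm:stable} adapts the double fibration of Hilton and Roitberg. Section \ref{sec:K} is a substitute for L. Hodgkin's K\"unneth spectral sequence \cite{Hod2}; for $PU(n)$, compare the calculation of T. Petrie \cite{Pet}. The use of determinants to separate locally equivalent $H$-spaces goes back to A. Zabrodsky \cite{Zab}.

\vskip .2in

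\section{Equivariant maps and stable diffeomorphisms}
\label{sec:maps}

We first pass from the groups $S/Z$ to their universal covers.

\begin{defn}
\label{defn:alpha}
Let $\alpha: Z\to Z'$ be a homomorphism. An {\bf $\alpha$-map} is a continuous map $f:S\to S'$ such that $f(zg)=\alpha(z)f(g)$ for all $z\in Z$ and $g\in S$.
\end{defn}

A homotopy equivalence $G\to G'$ which induces $\alpha$ on fundamental groups lifts to an $\alpha$-map, and this lift is a homotopy equivalence.

\vskip .1in

\begin{prop} (cf. \cite{Pop})
\label{prop:word}
Let $H$ be a compact Lie group and let $T\in GL_k(\bZ)$, acting in the usual way on $C(H)^k$. There is a diffeomorphism $\phi$ of $H^k$ with
$$\phi(cg)=T(c)\phi(g), \qquad c\in C(H)^k.$$
It extends to an automorphism of the variety $H_\bC^k$ with the same property.
\end{prop}

\begin{proof}
The group $GL_k(\bZ)$ is generated by permutations, sign changes and the elementary matrix $(c_1,c_2,\ldots)\mapsto(c_1,c_1c_2,\ldots)$. These are realized by permuting coordinates, by inverting a coordinate, and by $(g_1,g_2,\ldots)\mapsto (g_1,g_1g_2,\ldots)$.
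\end{proof}

Suppose that $S=\prod_i H_i^{k_i}$ and that an element of $\prod_i GL_{k_i}(\bZ)$ carries $Z$ onto $Z'$. We then call $S/Z$ and $S/Z'$ {\bf word equivalent}. By Proposition \ref{prop:word}, word equivalent groups are diffeomorphic and their complexifications are isomorphic as varieties.

\vskip .1in

The proof of the next theorem uses three published results.
\begin{enumerate}
\item[(a)] Compact Lie groups with isomorphic homotopy groups are locally isomorphic \cite{Boe}.
\item[(b)] A map from a finite complex to a simply connected space $Y$ of finite type is null-homotopic if its composite with $Y\to Y_p$ is null-homotopic for every $p$ \cite[\S 3]{Sul}.
\item[(c)] A connected $p$-complete $H$-space of finite type is a weak product of atomic spaces, which are unique up to order and homotopy equivalence \cite{Gray}.
\end{enumerate}

\begin{thm}
\label{thm:stable}
The following conditions on $G=S/Z$ and $G'=S'/Z'$ are equivalent.
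\begin{enumerate}
\item $G_p\simeq G'_p$ for every prime $p$.
\item $S\cong S'$, and for some isomorphism $\alpha:Z\to Z'$ there are both an $\alpha$-map $S\to S'$ and an $\alpha^{-1}$-map $S'\to S$.
\item $G\times S$ and $G'\times S$ are diffeomorphic.
\item $G\times H\simeq G'\times H$ for some compact Lie group $H$.
\end{enumerate}
\end{thm}

\begin{proof}
For an isomorphism $\alpha:Z\to Z'$, set
$$P_\alpha \ = \ (S\times S')/\{(z,\alpha(z)) : z\in Z\}.$$
This is a smooth principal $S'$-bundle over $G$, whose continuous sections are the $\alpha$-maps. It is also a principal $S$-bundle over $G'$, whose sections are the $\alpha^{-1}$-maps. A continuous section can be approximated by a smooth one. So (2) gives diffeomorphisms $G\times S'\cong P_\alpha\cong G'\times S$, and hence (3).

Clearly (3) implies (4). Condition (4) implies (1) by (c), since an atomic factor occurs only finitely often in a space of finite type.

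Assume (1) and choose equivalences $e_p:G_p\to G'_p$. The homotopy groups of $G$ and $G'$ are finitely generated and have isomorphic completions at every prime, so they are isomorphic. Thus $S\cong S'$ by (a). Let $\alpha$ be the product of the isomorphisms $Z_{(p)}\to Z'_{(p)}$ induced by the $e_p$. The bundle $P_\alpha\to G$ is classified by the composite
$$G \ \to \ BZ \ \stackrel{B\alpha}{\longrightarrow} \ BZ' \ \to \ BS'.$$
A map to $(BZ')_p=BZ'_{(p)}$ is determined by its effect on $\pi_1$. The resulting map $G\to (BS')_p$ is therefore homotopic to
$$G \ \to \ G_p \ \stackrel{e_p}{\longrightarrow} \ G'_p \ \to \ (BZ')_p \ \to \ (BS')_p,$$
which is null because $G'\to BZ'\to BS'$ is a fiber sequence. By (b) the bundle is trivial, so an $\alpha$-map exists. The same argument with the inverses of the $e_p$ gives an $\alpha^{-1}$-map.
\end{proof}

\vskip .2in

\section{Character values and $K$-theory}
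\label{sec:K}

Fix a prime $p$. Let $I(S)$ be the augmentation ideal of the complex representation ring of $S$. It is generated by $\rho_1,\ldots,\rho_r$, where $\rho_i$ is the $i$-th fundamental representation minus its dimension. For $\rho\in I(S)$ and $y\in S$, we write $\rho(y)$ for the value of the virtual character.

\begin{defn}
\label{defn:w}
For $y\in C(S)_{(p)}$, set
$$w(y) \ = \ \min\{v(\rho(y)) : \rho\in I(S)\} \ = \ \min_i v(\rho_i(y)).$$
This is finite unless $y=1$.
\end{defn}

Consider the additive map
$$\beta: I(S) \ \to \ \widetilde K^0(BS) \ \to \ \widetilde K^0(\Sigma S)=K^{-1}(S),$$
which vanishes on $I(S)^2$. By Hodgkin's theorem \cite{Hod}, the $\bZ/2$-graded ring $K^*(S)$ is the exterior algebra over $\bZ$ on the classes $\beta_i=\beta(\rho_i)$. We call an element {\bf decomposable} if it lies in the square of the ideal $(\beta_1,\ldots,\beta_r)$.

The following construction places $\rho(y)$ and $\beta(\rho)$ in a common setting.

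\vskip .1in

\begin{construct}
\label{construct:F}
Let $\Gamma$ be a cyclic group of order $p^t>1$ with generator $\gamma$. Let $\cD$ be the symmetric monoidal stable $\infty$-category of functors from $B\Gamma$ to $KU$-modules, with unit $\one$. For $X\in\cD$, write $\pi_n^\Gamma X=[\Sigma^n\one,X]$, write $\pi_nX$ for the homotopy groups of the underlying module, and let $u:\pi_n^\Gamma X\to\pi_nX$ be the forgetful map. A map in $\cD$ is an equivalence if it induces an isomorphism on $\pi_*$.

Let $\zeta=e^{2\pi i/p^t}$, and let $\chi$ be the character of $\Gamma$ with $\chi(\gamma)=\zeta$. By \cite{At}, $\pi_n^\Gamma\one=0$ for odd $n$, and $R=\pi_0^\Gamma\one$ is the completion of $\bZ[\chi]/(\chi^{p^t}-1)$ at $(\chi-1)$. Let $\Phi\in R$ be the $p^t$-th cyclotomic polynomial in $\chi$. Evaluation at $\gamma$ identifies $R/\Phi$ with the discrete valuation ring $\cO=\bZ_p[\zeta]$.

For $y\in C(S)$ with $y^{p^t}=1$, let $\Gamma$ act on $S$ by $\gamma\cdot g=yg$. The function spectrum $E_y=KU^{S_+}$ is a commutative algebra in $\cD$. Define $F_y$ by the fiber sequence
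\begin{equation}
\label{eqn:fiber}
F_y \ \stackrel{\tau}{\longrightarrow} \ \one \ \longrightarrow \ E_y .
\end{equation}
Then $\pi_0^\Gamma F_y=K^0(B\Gamma,S_{h\Gamma})$, and the boundary map identifies $\pi_0F_y$ with $K^{-1}(S)$. For $x\in\pi_0^\Gamma F_y$, let $\langle x\rangle\in\cO$ be the image of $\tau(x)\in R$.

The homomorphism $\Gamma\to S$ gives a map of pairs $(B\Gamma,S_{h\Gamma})\to (BS,S_{hS})$, and $S_{hS}$ is contractible. So each $\rho\in I(S)$ pulls back to a class $b_y(\rho)\in\pi_0^\Gamma F_y$. With the appropriate sign in the identification of $\pi_0F_y$, we have
\begin{equation}
\label{eqn:b}
\langle b_y(\rho)\rangle \ = \ \rho(y), \qquad u(b_y(\rho)) \ = \ \beta(\rho).
\end{equation}
\end{construct}

\vskip .1in

\begin{lemma}
\label{lem:M}
Let $M$ be the cofiber of $\Phi:\one\to\one$.
\begin{enumerate}
\item We have $\pi_0^\Gamma M=\cO$, $\pi_0M=\bF_p$ and $\pi_1M=0$, and $u:\cO\to\bF_p$ is the residue map.
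\item There is a left unital pairing $M\otimes M\to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from the long exact sequences, since $\pi_{-1}^\Gamma\one=0$ and $\Phi$ acts on the underlying module as multiplication by $p$.

For (2), it suffices to show that $\Phi\otimes id_M$ is null. This map is induced on cofibers by a commutative square all of whose sides are $\Phi$. Since $\pi_1^\Gamma\one=0$, the square is equivalent to the one whose commuting homotopy is constant. That square has the identity of $\one$ as a diagonal filler, so it induces the null map on cofibers.
\end{proof}

\vskip .1in

Over $\cO$, one of the values $\rho_i(y)$ divides all the others. We use this to split $M\otimes E_y$.

\begin{prop}
\label{prop:split}
Suppose that $y\in C(S)$ has order $p^t$. If $x\in\pi_0^\Gamma F_y$ and $u(x)$ is decomposable, then $v(\langle x\rangle)>w(y)$.
\end{prop}

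\begin{proof}
Number the $\rho_i$ so that $v(\rho_1(y))=w(y)$. Put $E=M\otimes E_y$ and $F=M\otimes F_y$, so that (\ref{eqn:fiber}) gives a fiber sequence $F\to M\to E$. We have
$$\pi_*E \ = \ K^*(S)/p \ = \ \Lambda_{\bF_p}(\beta_1,\ldots,\beta_r),$$
and the boundary map $\pi_1E\to\pi_0F$ is an isomorphism. Lemma \ref{lem:M}(2) and the product of $E_y$ give a pairing $E\otimes E\to E$. On $\pi_*E$ it is the usual product, because every class comes from $\pi_*E_y$ and the pairing on $M$ is left unital.

For $j\geq2$, choose $c_j\in R$ with $\rho_j(y)=c_j\rho_1(y)$ in $\cO$. The image of $b_y(\rho_j)-c_jb_y(\rho_1)$ in $\pi_0^\Gamma F$ maps to zero in $\pi_0^\Gamma M$. It is therefore the boundary of a class $\xi_j\in\pi_1^\Gamma E$, and
$$u(\xi_j) \ = \ \beta_j-\bar c_j\beta_1, \qquad \bar c_j\in\bF_p.$$

Let $e=\tau(b_y(\rho_1))\in R$, and let $N$ be the cofiber of $e:M\to M$. Tensoring $b_y(\rho_1):\one\to F_y$ with $M$ gives a map of fiber sequences
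$$\big(M\stackrel{e}{\to}M\to N\big) \quad \longrightarrow \quad \big(F\to M\to E\big)$$
which is the identity in the middle. Call its third component $\phi$. Since $e$ is null on underlying modules, $\phi$ maps $\pi_*N$ isomorphically onto the span of $1$ and $\beta_1$.

For each subset $J\subset\{2,\ldots,r\}$, multiply $\phi$ on the left successively by the $\xi_j$ with $j\in J$, obtaining $\phi_J:\Sigma^{|J|}N\to E$. The classes $\beta_1,u(\xi_2),\ldots,u(\xi_r)$ are exterior generators of $\pi_*E$. Hence
$$(\phi_J): \ \bigoplus_J\Sigma^{|J|}N \quad \longrightarrow \quad E$$
is an equivalence in $\cD$. Let $\kappa:E\to N$ be the projection onto the summand $J=\emptyset$. Its kernel on $\pi_*$ is the ideal generated by the $u(\xi_j)$. This ideal contains all decomposable elements, since the quotient by it is $\Lambda_{\bF_p}(\beta_1)$.

Because $\kappa\circ\phi\simeq id$, the map $\kappa$ is a map under $M$. It induces on fibers a map $\kappa':F\to M$ such that $e\circ\kappa'$ is the given map $F\to M$. Let $\bar x\in\pi_0^\Gamma F$ be the image of $x$. Then
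$$\langle x\rangle \ = \ \rho_1(y)\cdot\kappa'(\bar x) \quad \text{in } \cO.$$
Under the boundary isomorphisms, $\kappa':\pi_0F\to\pi_0M$ corresponds to $\kappa:\pi_1E\to\pi_1N$. As $u(x)$ is decomposable, $u(\kappa'(\bar x))=0$. By Lemma \ref{lem:M}(1), $\kappa'(\bar x)$ lies in the maximal ideal of $\cO$.
\end{proof}

\vskip .1in

The following consequence is all that we need from this section.

\begin{cor}
\label{cor:congruence}
Let $1\neq y\in C(S)_{(p)}$ and $y'\in C(S')_{(p)}$, and let $f:S\to S'$ be a continuous map with $f(yg)=y'f(g)$.
\begin{enumerate}
\item If $\rho\in I(S')$, $\sigma\in I(S)$ and $f^*\beta(\rho)-\beta(\sigma)$ is decomposable, then
$$v\big(\rho(y')-\sigma(y)\big) \ > \ w(y).$$
\item $w(y')\geq w(y)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $p^t$ be the order of $y$. Then $(y')^{p^t}=1$ and $f$ is $\Gamma$-equivariant, so $f$ induces a map $f^*:F_{y'}\to F_y$ over $\one$. For (1), apply Proposition \ref{prop:split} to $x=f^*b_{y'}(\rho)-b_y(\sigma)$ and use (\ref{eqn:b}). By Hodgkin's theorem a suitable $\sigma$ exists for every $\rho$, so (1) implies (2).
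\end{proof}

\vskip .2in

\section{Heights and centers}
\label{sec:center}

We now compute $w$. The {\bf height} $\hgt(y)$ of an element $y$ of a finite abelian $p$-group is the largest $h$ such that $y$ is a $p^h$-th power, with $\hgt(1)=\infty$. Heights of central elements of $S$ are always taken in $C(S)_{(p)}$.

\begin{defn}
A prime $p$ is {\bf unitary} for $S$ if every simple factor of $S$ whose center has order divisible by $p$ is a special unitary group.
\end{defn}

Every prime $p\geq5$ is unitary for every $S$. The prime $3$ is unitary unless $S$ has a factor $E_6$. Every prime is unitary for a product of special unitary groups.

\begin{lemma}
\label{lem:height}
If $p$ is unitary for $S$, then \ $w(y)=\hgt(y)+\frac{p}{p-1}$ \ for all $y\in C(S)_{(p)}$.
\end{lemma}

\begin{proof}
Both $w$ and $\hgt$ are the minima of their values on the simple factors. So we may assume that $S=SU(n)$ and that $y$ is a root of unity of order $p^t>1$. Then $\hgt(y)=v(n)-t$. The fundamental representations are the exterior powers, so
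$$\rho_k(y) \ = \ \binom nk(y^k-1), \qquad 1\leq k<n.$$
This vanishes if $v(k)\geq t$. The identity $k\binom nk=n\binom{n-1}{k-1}$ gives $v\binom nk\geq v(n)-v(k)$. Equality holds for $k=p^{t-1}$, by Lucas' congruence.

If $v(k)=t-1$, then $v(y^k-1)=\frac1{p-1}$. Hence $v(\rho_k(y))\geq \hgt(y)+\frac p{p-1}$, with equality for $k=p^{t-1}$. If $v(k)\leq t-2$, then $v(\rho_k(y))>\hgt(y)+2\geq\hgt(y)+\frac p{p-1}$.
\end{proof}

\vskip .1in

We recall the extension property established in the Kaplansky--Mackey proof of Ulm's theorem.

\begin{prop} \cite[\S 11]{Kap}
\label{prop:ulm}
Let $C$ and $C'$ be isomorphic finite abelian $p$-groups. Any isomorphism from a subgroup of $C$ to a subgroup of $C'$ which preserves heights, computed in $C$ and $C'$, extends to an isomorphism $C\to C'$.
\end{prop}

\vskip .1in

\begin{thm}
\label{thm:center}
Suppose that $G$ and $G'$ satisfy the conditions of Theorem \ref{thm:stable}, and let $\alpha$ be as in condition (2); for example, $\alpha$ may be induced by a homotopy equivalence. Let $p$ be unitary for $S$. Then $\alpha:Z_{(p)}\to Z'_{(p)}$ preserves heights and extends to an isomorphism $C(S)_{(p)}\to C(S')_{(p)}$. Consequently,
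$$C(G)_{(p)} \ \cong \ C(G')_{(p)}.$$
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:congruence}(2) to an $\alpha$-map and to an $\alpha^{-1}$-map. This gives $w(\alpha(y))=w(y)$ for all $y\in Z_{(p)}$. By Lemma \ref{lem:height}, $\alpha$ preserves heights, so it extends by Proposition \ref{prop:ulm}. The last assertion follows because $C(G)=C(S)/Z$.
\end{proof}

\vskip .1in

Some hypothesis on $p$ is necessary.

\begin{ex}
\label{ex:two}
Let $S=SU(4)\times Sp(4)$, where $Sp(4)$ is the quaternionic unitary group of rank $4$, and let $j:SU(4)\to Sp(4)$ be the inclusion. The map $(g,h)\mapsto(g,j(g)h)$ induces a diffeomorphism
$$S/\langle(-1,1)\rangle \quad \to \quad S/\langle(-1,-1)\rangle.$$
The first group has center $\bZ/2\times\bZ/2$ and the second has center $\bZ/4$.
\end{ex}

\vskip .2in

\section{Adams operations and the failure of cancellation}
\label{sec:cancel}

In this section $m$ and $n$ are any positive integers with $v(m)=1$ and $v(n)\geq3$. We put $\zeta=e^{2\pi i/p^2}$ and $\omega=\zeta^p$.

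\begin{defn}
\label{defn:Ga}
For $a\in\bF_p^\times$, set
$$G_a \ = \ (SU(m)\times SU(n))/\langle(\omega^a,\zeta)\rangle .$$
For $\ul a=(a_1,\ldots,a_s)\in(\bF_p^\times)^s$, set $G_{\ul a}=G_{a_1}\times\cdots\times G_{a_s}$.
\end{defn}

Let $P$ be a compact Lie group and let $q\neq p$ be a prime. The Frobenius map of the corresponding split group over $\bF_q$ induces, through \'etale homotopy theory, a self-equivalence $\psi^q$ of $(BP)_p$ which is compatible with the $q$-th power map of a maximal torus. See \cite{Sul}, \cite{F75} and \cite{Wil} for these unstable Adams operations.

\begin{prop}
\label{prop:adams}
Let $a,b\in\bF_p^\times$.
\begin{enumerate}
\item $(BG_a)_\ell\simeq (BG_b)_\ell$ for every prime $\ell$.
\item $G_a\times SU(m)$ and $G_b\times SU(m)$ are word equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
For $\ell\neq p$, both spaces in (1) are equivalent to $(BSU(m)\times BSU(n))_\ell$. For $\ell=p$, put $P=SU(m)/\mu_p$ and $P'=SU(n)/\mu_{p^2}$. Let $c\in H^2(BP,\bF_p)$ and $c'\in H^2(BP',\bF_p)$ be the generators determined by $\omega$ and $\zeta$. Then $BG_a$ is the homotopy fiber of
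$$c-ac': \ BP\times BP' \quad \to \quad K(\bF_p,2),$$
and this remains true after $p$-completion. Choose a prime $q\equiv b/a \pmod p$. The operation $\psi^q$ multiplies $c$ by $q$, since $H^2(BP,\bF_p)$ is detected on a maximal torus. Thus $\psi^q\times id$ pulls $c-bc'$ back to $q(c-ac')$, and so induces an equivalence of fibers.

For (2), lift the diagonal matrix with entries $b/a$ and $a/b$ from $SL_2(\bF_p)$ to $SL_2(\bZ)$, and let it act on the two factors $SU(m)$.
\end{proof}

\vskip .1in

To distinguish the groups $G_a$ we need convenient generators of $I(SU(N))$. Let $V$ be the standard representation minus $N$, and put $h_k=(-1)^{k-1}\lambda^k(V)$. Since $\rho_k=\sum_{i=1}^k\binom N{k-i}\lambda^i(V)$, the classes $\beta(h_k)$ span $K^{-1}(SU(N))$ modulo decomposables.

\begin{lemma}
\label{lem:h}
Let $k\geq1$.
\begin{enumerate}
\item There are exterior generators $x_j\in H^{2j+1}(SU(N),\bZ)$, $1\leq j<N$, independent of $k$, such that \ $ch(\beta(h_k))=\sum_j k^jx_j/j!$.
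\item Suppose that $p$ divides $N$, and let $c\in\bZ$. Modulo elements of valuation greater than that of $N(\omega-1)$, the value $h_k(\omega^c)$ equals $cN(\omega-1)$ if $p\nmid k$, and equals $0$ if $p\mid k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$, assertion (1) holds with $x_j$ equal, up to sign, to the suspension of the Chern class $c_{j+1}$. Newton's formula gives $\psi^k(V)\equiv kh_k$ modulo $I(SU(N))^2$, and $\psi^k$ multiplies $ch_{j+1}$ by $k^{j+1}$. This proves (1) in general.

For (2), we use the identity of formal power series
$$\sum_{k\geq0}\lambda^k(V)(\omega^c)\,T^k \ = \ \Big(\frac{1+\omega^cT}{1+T}\Big)^N \ = \ \exp X, \qquad X=\sum_{k\geq1}(-1)^{k-1}\frac{N(\omega^{ck}-1)}{k}T^k .$$
The coefficient of $T^k$ in $X$ vanishes if $p\mid k$. Otherwise it is $(-1)^{k-1}cN(\omega-1)$, up to an element of valuation greater than $w_0=v(N)+\frac1{p-1}$. For $i\geq2$, the coefficients of $X^i/i!$ have valuation at least $iw_0-\frac{i-1}{p-1}>w_0$.
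\end{proof}

\vskip .1in

\begin{thm}
\label{thm:cancel}
For $\ul a,\ul b\in(\bF_p^\times)^s$, the following are equivalent.
\begin{enumerate}
\item $a_1\cdots a_s=\pm\, b_1\cdots b_s$.
\item $G_{\ul a}$ and $G_{\ul b}$ are word equivalent.
\item $G_{\ul a}$ and $G_{\ul b}$ are homotopy equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D_{\ul a}$ be the diagonal matrix with entries $a_i$. If (1) holds, then $D_{\ul b}D_{\ul a}^{-1}$ has determinant $\pm1$, so it lifts to $GL_s(\bZ)$. Letting the lift act on $SU(m)^s$ gives (2), which implies (3).

Assume (3). Write $S=SU(m)^s\times SU(n)^s=\prod_{i=1}^{2s}SU(N_i)$. Then $G_{\ul a}$ is the quotient of $S$ by the image of
$$\iota_{\ul a}:(\bZ/p^2)^s\to C(S), \qquad z\mapsto(\omega^{a_1z_1},\ldots,\omega^{a_sz_s},\ \zeta^{z_1},\ldots,\zeta^{z_s}).$$
We are given $\alpha\in GL_s(\bZ/p^2)$ and a homotopy equivalence $f:S\to S$ such that $f(\iota_{\ul a}(z)g)=\iota_{\ul b}(\alpha z)f(g)$. Using a superscript to indicate the factor, choose integers $\nu_k^{il}$, almost all zero, with
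\begin{equation}
\label{eqn:nu}
f^*\beta(h_1^{(i)}) \ \equiv \ \sum_{l}\sum_k\nu_k^{il}\,\beta(h_k^{(l)}) \qquad \text{modulo decomposables}.
\end{equation}
Let $L$ be the $2s\times2s$ matrix over $\bF_p$ with entries $L^{il}=\sum_{p\nmid k}\nu_k^{il}$. Let $L'$ and $L''$ be its diagonal $s\times s$ blocks, belonging to $SU(m)^s$ and $SU(n)^s$.

We first show that $L'$ and $L''$ have determinant $\pm1$. Put $L_j^{il}=\sum_k\nu_k^{il}k^j$. Applying the Chern character to (\ref{eqn:nu}) and using Lemma \ref{lem:h}(1), we find
$$f^*x_j^{(i)} \ \equiv \ \sum_{l:\ N_l>j}L_j^{il}\,x_j^{(l)} \qquad \text{modulo decomposables},$$
where $x_j^{(i)}=0$ if $j\geq N_i$. Hence $L_j^{il}=0$ whenever $N_i\leq j<N_l$. Moreover, the submatrix of $L_j$ indexed by the factors with $N_i>j$ is invertible over $\bZ$, because $f$ is a homotopy equivalence.

If $j$ is a positive multiple of $p-1$, then $L_j$ reduces to $L$ mod $p$. Taking $j=p-1$ gives $\det L=\pm1$. Since $m$ and $n$ are distinct multiples of $p$, we can also take such a $j$ with $\min(m,n)\leq j<\max(m,n)$. This shows that $L$ is block triangular and that one of its diagonal blocks has determinant $\pm1$. Therefore both do.

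We now apply Corollary \ref{cor:congruence}(1) to (\ref{eqn:nu}) twice. Let $z\in(\bZ/p^2)^s$ be nonzero mod $p$. First take $y=\iota_{\ul a}(z)$ and $i\leq s$. Then $y$ has height $0$, so $w(y)=v(m(\omega-1))$. The components of $y$ in $SU(n)^s$ have positive height, so by Lemma \ref{lem:height} the terms with $l>s$ have valuation greater than $w(y)$. Evaluating the other terms by Lemma \ref{lem:h}(2) and dividing by $m(\omega-1)$, we obtain
$$D_{\ul b}\,\alpha z \ = \ L'D_{\ul a}\,z \quad \text{in } \bF_p^s .$$
Next take $y=\iota_{\ul a}(pz)$ and $i>s$. Now $w(y)=v(n(\omega-1))$, and the terms with $l\leq s$ vanish at $y$. Dividing by $n(\omega-1)$, we obtain
$$\alpha z \ = \ L''z \quad \text{in } \bF_p^s .$$
Thus $D_{\ul b}L''=L'D_{\ul a}$, and taking determinants gives (1).
\end{proof}

Corollary \ref{cor:intro-cancel} is the case $m=p$, $n=p^3$, with $s=1$ and $s=(p-1)/2$.

\vskip .2in

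\section{Wildness of the classification}
\label{sec:wild}

Let $p$ be any prime. Fix positive integers $n_1,\ldots,n_6$ subject only to the condition $v(n_i)=5i$. We encode a pair of matrices as five subspaces of a vector space, these as a chain of subgroups of an abelian group, and the chain by heights.

\begin{construct}
\label{construct:GAB}
Let $A$ and $B$ be endomorphisms of $U=\bF_p^d$. In $U\oplus U$, let $W_1=U\oplus0$ and $W_2=0\oplus U$, and let $W_3$, $W_4$, $W_5$ be the graphs of the identity, of $A$ and of $B$.

Let $Y=(\bZ/p^5)^{2d}$. For $1\leq i\leq5$, multiplication by $p^{i-1}$ identifies $U\oplus U=Y/pY$ with $p^{i-1}Y/p^iY$. Let $Y_i$ be the subgroup between $p^iY$ and $p^{i-1}Y$ which corresponds to $W_i$, and put $Y_6=0$. Thus
$$Y\supset Y_1\supset Y_2\supset\cdots\supset Y_6=0.$$

Each $Y/Y_i$ is killed by $p^5$ and generated by $2d$ elements. So we can choose a homomorphism with kernel $Y_i$,
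$$\iota_i: \ Y \ \to \ (\mu_{p^5})^{2d}\times\{1\} \ \subset \ SU(n_i)^{2d+1}.$$
Let $\iota=(\iota_1,\ldots,\iota_6)$, which is injective, and define
$$S \ = \ \prod_{i=1}^6SU(n_i)^{2d+1}, \qquad G(A,B) \ = \ S/\iota(Y).$$
\end{construct}

\vskip .1in

\begin{lemma}
\label{lem:chain}
For $y\in Y$ and $1\leq i\leq5$, we have $\hgt(\iota(y))\geq5i$ if and only if $y\in Y_i$.
\end{lemma}

\begin{proof}
The $p$-primary part of $\mu_{n_i}$ has order $p^{5i}$. So $\hgt(\iota(y))\geq5i$ forces $\iota_i(y)=1$, which means that $y\in Y_i$. Conversely, if $y\in Y_i$, then $\iota_j(y)=1$ for $j\leq i$. For $j>i$, the element $\iota_j(y)$ has order dividing $p^5$, so its height is at least $5j-5\geq5i$.
\end{proof}

\vskip .1in

We can now prove the main theorem. It holds for all choices of the $\iota_i$.

\begin{thm}
\label{thm:wild}
For pairs $(A,B)$ and $(A',B')$ of $d\times d$ matrices over $\bF_p$, the following are equivalent.
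\begin{enumerate}
\item There is $g\in GL_d(\bF_p)$ with $A'=gAg^{-1}$ and $B'=gBg^{-1}$.
\item $G(A,B)$ and $G(A',B')$ are diffeomorphic.
\item Their complexifications are isomorphic as algebraic varieties.
\item $G(A,B)$ and $G(A',B')$ are homotopy equivalent.
\item $G(A,B)\times H\simeq G(A',B')\times H$ for some compact Lie group $H$.
\end{enumerate}
\end{thm}

\begin{proof}
We mark with a prime the data attached to $(A',B')$.

Assume (1), and lift $g\oplus g$ to an automorphism $\alpha$ of $Y$. Then $\alpha(Y_i)=Y_i'$ for all $i$. So $\iota_i(y)\mapsto\iota_i'(\alpha y)$ is a well defined isomorphism between two subgroups of $(\mu_{p^5})^{2d}$. In that group the height of an element is determined by its order. By Proposition \ref{prop:ulm}, the isomorphism extends to some $T_i\in GL_{2d}(\bZ/p^5)$. The block sum $T_i\oplus(\det T_i)^{-1}$ has determinant $1$, so it lifts to $SL_{2d+1}(\bZ)$. Together these six lifts carry $\iota(Y)$ onto $\iota'(Y)$. The two groups are therefore word equivalent, which gives (2) and (3).

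A compact Lie group is a deformation retract of its complexification. So each of (2) and (3) implies (4), and (4) implies (5).

Assume (5). The prime $p$ is unitary for $S$. By Theorems \ref{thm:stable} and \ref{thm:center}, there is an automorphism $\alpha$ of $Y$ with $\hgt(\iota'(\alpha y))=\hgt(\iota(y))$ for all $y$. Lemma \ref{lem:chain} gives $\alpha(Y_i)=Y_i'$. Hence the reduction $\bar\alpha$ of $\alpha$ mod $p$ carries $W_i$ onto $W_i'$ for $1\leq i\leq5$. The conditions for $i=1,2,3$ say that $\bar\alpha=g\oplus g$ for some $g\in GL_d(\bF_p)$. Those for $i=4,5$ say that $gA=A'g$ and $gB=B'g$.
\end{proof}

\vskip .1in

There are $p^{2d^2}$ pairs of matrices, and $GL_d(\bF_p)$ has fewer than $p^{d^2}$ elements. This gives the following count.

\begin{cor}
\label{cor:count}
The group $S$ of Construction \ref{construct:GAB} has more than $p^{d^2}$ central quotients which have isomorphic homotopy groups and are pairwise not homotopy equivalent.
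\end{cor}

\vskip .1in

\begin{remark}
\label{rem:open}
Wildness does not mean undecidability: a fixed $S$ has only finitely many central quotients. Theorem \ref{thm:wild} says that a classification valid for all $S$ would include one for pairs of matrices of all sizes over every prime field.

For the groups of Theorems \ref{thm:cancel} and \ref{thm:wild}, homotopy equivalence implies diffeomorphism. For arbitrary compact semisimple groups we have proved this only after multiplying by the universal cover.
\end{remark}

\vskip .2in

\end{document}
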